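\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ch}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The cohomology ring of arrangements of subtori]{The integral cohomology ring of arrangements of subtori of any codimension}
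\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral cohomology ring of the complement of an arbitrary finite union of translated subtori in a complex torus. The cup product is given by a closed formula on flags of layers: it is Yuzvinsky's shuffle product plus explicit correction terms.

We also define, by generators and Orlik--Solomon type relations, a differential graded algebra of finite rank over $\Z$ whose cohomology is this ring and whose rationalization is a model of the complement. For arrangements of hypertori its differential vanishes and we are back to the known presentations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Orlik and Solomon \cite{OS} describes the integral cohomology ring of the complement of finitely many complex hyperplanes. It has been extended in two directions. One can allow subspaces of any codimension, or one can keep codimension one and pass from a vector space to an algebraic torus. In this paper we make both changes at once. We begin by recalling what is known in each direction.

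\subsection{Subspace arrangements and the shuffle product}
Goresky and MacPherson \cite{GM} wrote the cohomology of the complement of a subspace arrangement as a direct sum, indexed by the flats, of homology groups of intervals in the intersection poset. For complex subspaces Yuzvinsky \cite{Yu} found a small rational model. In it the product of two flags of flats is their shuffle product if the flats are transversal, and zero otherwise. He conjectured that the same rule gives the integral ring. This was proved by Deligne, Goresky and MacPherson \cite{DGM} and by de Longueville and Schultz \cite{dLS}. The latter authors also treat real arrangements in which no flat has codimension one in another.

\subsection{Arrangements of subtori}
For hypertori, De Concini and Procesi \cite{DCP} presented the cohomology in the unimodular case. Callegaro, D'Adderio, Delucchi, Migliorini and Pagaria \cite{CDDMP} removed unimodularity and passed to integer coefficients. Bazzocchi, Pagaria and Pismataro \cite{BPP} then replaced $\C^*$ by any non-compact connected abelian Lie group, by pushing forward the relations of Varchenko and Gel'fand \cite{VG} from a real arrangement; see also \cite{BR}. In all these works each member of the arrangement is defined by a single character.

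For subtori of arbitrary codimension the closest work is that of Moci and Pagaria \cite{MP}. They compute the integral cohomology groups and the graded ring associated with the Leray filtration, whose product is the shuffle product. They also describe the Morgan algebra of a wonderful compactification, which is a rational model. For compact ambient spaces there are the rational models of Zakharov \cite{Za} and the computation of integral homology by Gorinov and Zakharov \cite{GZ}.

To our knowledge the integral ring itself has not been determined in higher codimension. It is in general not isomorphic to its associated graded ring (Example~\ref{ex:graded}), so the literal analogue of Yuzvinsky's conjecture is false for tori.

\subsection{Results}
Let $M$ be the complement of any finite set of translated proper subtori of a complex torus.
\begin{itemize}
\item We give a presentation of the ring $H^*(M;\Z)$, free of choices, in terms of the real subspace arrangements attached to the layers (Theorem~\ref{thm:pres}).
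\item We give a closed formula for the cup product in a decomposition of Goresky--MacPherson type (Theorem~\ref{thm:toric}). It uses only the poset of layers and the lattices of characters that are constant on them. The presentation and the formula hold with $\C^*$ replaced by $\R^b\times(S^1)^a$ for all $a,b\ge1$ (Theorem~\ref{thm:product}). For $a=0$ see Remark~\ref{rem:other}.
\item We extend the presentation of \cite{CDDMP} to every codimension. We obtain a commutative differential graded algebra $D$, free of finite rank over $\Z$, with $H^*(D)\cong H^*(M;\Z)$ as rings (Theorem~\ref{thm:OS}). Moreover $D\otimes\Q$ is a model of $M$ (Theorem~\ref{thm:model}).
\end{itemize}
Two natural strengthenings are false. In contrast with \cite{CDDMP}, the poset of layers does not determine the rational ring, even if the dimensions of the layers are given (Example~\ref{ex:poset}). And $D$ need not be a model for the integral cochains (Remark~\ref{rem:matei}). We prove nothing about compact groups, such as elliptic curves.

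We borrow two ideas. The use of cones spanned by generic points comes from \cite{ZZ,dLS}, and the idea of pushing classes forward from a real arrangement comes from \cite{BPP}. The main new tool is an explicit inverse of the Goresky--MacPherson map for real arrangements, given by iterated residues. It allows us to handle steps of codimension one, which are the source of the corrections.

\subsection{Plan}
Section~\ref{s:basic} fixes the notation. Section~\ref{s:cones} contains the computations with polyhedral cones. In Section~\ref{s:gysin} we transfer classes from real arrangements to $M$, and in Section~\ref{s:integral} we deduce the product formula. The algebra $D$ is constructed in Section~\ref{s:OS} and compared with Sullivan's forms in Section~\ref{s:rational}.

\section{Basic definitions and notations}\label{s:basic}

\subsection{Generalities}
Cohomology has integer coefficients unless we say otherwise. The degree of $\xi$ is $|\xi|$, and tensor products obey the Koszul sign rule. For disjoint subsets $A,A'$ of an ordered set, $\ell(A,A')$ is the number of pairs $(i,i')\in A\times A'$ with $i>i'$.

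\subsection{Arrangements of subtori}
Let $\Lambda$ be a lattice and $G=\R^b\times(S^1)^a$ with $b\ge1$. Put
\[
T=\Hom(\Lambda,G)=V\times K,\qquad V=\Hom(\Lambda,\R^b),\qquad K=\Hom(\Lambda,(S^1)^a).
\]
The \emph{toric case} is $a=b=1$, where $G=\C^*$ through $z\mapsto(\log|z|,z/|z|)$. We allow $a=0$ in this section and the next.

A \emph{subtorus} $W$ is a coset of $\Hom(\Lambda/\Lambda^W,G)$, where $\Lambda^W$ is a direct summand of $\Lambda$. Its \emph{codimension} is $c(W)=\rk\Lambda^W$. We have $W=V_W\times K_W$, where $V_W$ is an affine subspace of $V$, whose direction we denote by $\vec V_W$. Two subtori $W,W'$ are \emph{transversal} if $\Lambda^W\cap\Lambda^{W'}=0$. In that case $W\cap W'$ is not empty, and $m(W,W')$ denotes its number of components.

\begin{definition}
An \emph{arrangement} is a finite set $\A$ of proper subtori, and $M=M(\A)=T\setminus\bigcup\A$. The \emph{layers} are the connected components of intersections of members of $\A$, including $T$. They form a poset $\LL$. For any subtorus $W$ we set
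\[
N_W=V\setminus\bigcup_{S\in\A,\ S\supseteq W}V_S .
\]
\end{definition}

Thus $N_W$ is the complement of a central real subspace arrangement. Since $b\ge 1$, the map $U\mapsto V_U$ identifies the layers containing $W$ with the flats of this arrangement. If $L\subseteq W$, then $N_L\subseteq N_W$.

\begin{example}\label{ex:run}
Our running example in $T=(\C^*)^3$ consists of
\[
S=\{x=z=1\},\qquad H_1=\{y=1\},\qquad H_2=\{xy^{-1}=1\}.
\]
The remaining layers are $T$, the curve $Y=H_1\cap H_2$ and the point $p=(1,1,1)$. We write $\chi_1,\chi_2$ for the characters $y$ and $xy^{-1}$.
\end{example}

\subsection{Thom modules}
For a subtorus $W$ let
\[
o_W=H^*(V,V\setminus V_W),\qquad I_W=H^*(K,K\setminus K_W),\qquad \Th_W=o_W\otimes I_W .
\]
Then $\Th_W=H^*(T,T\setminus W)$. The group $o_W$ is infinite cyclic, generated by either coorientation of $V_W$. The pair $(K,K\setminus K_W)$ is the product of a torus with $(K',K'\setminus\{\mathrm{pt}\})$, where $K'=\Hom(\Lambda^W,(S^1)^a)$. Hence $I_W$ embeds in $H^*(K)$ as the ideal generated by the top class of $K'$. For $L\subseteq W$ the natural map $I_L\to I_W$ is the inclusion of ideals.

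\begin{lemma}\label{lem:cup}
Let $a\ge1$, $\alpha\in I_W$ and $\alpha'\in I_{W'}$. If $W,W'$ are not transversal, the cup product of $\alpha$ and $\alpha'$ in $H^*(K,K\setminus(K_W\cap K_{W'}))$ is zero. If they are transversal, its component in $I_L$, for $L\in\pi_0(W\cap W')$, is
\[
(\alpha\alpha')_L=\frac{\alpha\alpha'}{m(W,W')},
\]
where the numerator is computed in $H^*(K)$.
\end{lemma}
\begin{proof}
The components of the product, one for each component of $K_W\cap K_{W'}$, add up to $\alpha\alpha'$ in $H^*(K)$. The translations preserving $K_W$ and $K_{W'}$ permute the components of $K_W\cap K_{W'}$ transitively and act trivially on $H^*(K)$. So all components of the product are equal. If $\Lambda^W\cap\Lambda^{W'}\neq0$, then $\alpha$ and $\alpha'$ are multiples of the same class of degree one, and $\alpha\alpha'=0$. We conclude because $H^*(K)$ is torsion free.
\end{proof}

If $W,W'$ are transversal, $W\subseteq X$ and $W'\subseteq X'$, naturality of the cup product gives
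\begin{equation}\label{eq:nat}
(\alpha\alpha')_U=\sum_{L\in\pi_0(W\cap W'),\ L\subseteq U}(\alpha\alpha')_L\qquad\text{for }U\in\pi_0(X\cap X').
\end{equation}
We use the notation $(\theta\theta')_L\in\Th_L$ in the same way for $\theta\in\Th_W$ and $\theta'\in\Th_{W'}$.

In the toric case $H^*(T)=H^*(K)=\bigwedge\Lambda$ and $H^*(W)=\bigwedge(\Lambda/\Lambda^W)$. Let $\hat\chi$ be the linear form $\log|\chi|$ on $V$. The Thom class of the complex orientation is $\Theta_W=\prod_s\hat\chi_s\chi_s$, where $(\chi_s)$ is any basis of $\Lambda^W$. We have $\Th_W=\Theta_W H^*(W)$, and $(\Theta_W\Theta_{W'})_L=\Theta_L$ for transversal $W,W'$.

\subsection{Polyhedral chains}
A \emph{cell} of $T$ is the product of a convex polyhedron in $V$, possibly unbounded, and a convex polytope embedded in the flat torus $K$. A coorientation of a cell is a top exterior product $\nu$ of conormal covectors, up to a positive factor. Let $\Ch(T)$ be the group generated by cooriented cells, modulo subdivision and the rule that reversing the coorientation changes the sign. It is graded by real codimension. If a facet is cut out by $g=0$, with $g\ge0$ on the cell, then it occurs in the differential $d$ with coorientation $dg\wedge\nu$.

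This complex is a direct limit of cellular Borel--Moore chain complexes. Let $Z$ be a finite union of cells. By Poincar\'e duality the subcomplex $\Ch_Z(T)$ of chains supported in $Z$ computes $H^*(T,T\setminus Z)$, and $\Ch(T)/\Ch_Z(T)$ computes $H^*(T\setminus Z)$. The cross product is induced by the product of cells, cooriented by $\nu\wedge\nu'$. The same notation applies to $V$ and to $K$.

\subsection{Flags}
A \emph{flag of length $k$ ending at $W$} is a chain of layers
\[
F=(T=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_k=W).
\]
We write $F_{\le i}=(W_0,\dots,W_i)$. Let $\Fl_W$ be the free abelian group on the flags ending at $W$, with $F$ in degree $-k$ and
\[
\partial F=\sum_{0<l<k}(-1)^l\,F\setminus W_l .
\]
Then $\Fl_T=\Z$. For $W\ne T$ we have $H^{-k}(\Fl_W)=\tilde H_{k-2}(\Delta(T,W))$, where $\Delta(T,W)$ is the order complex of the open interval.

\begin{definition}
Let $F=(W_0,\dots,W_i)$ and $F'=(W'_0,\dots,W'_j)$ end at transversal layers, and let $U\in\pi_0(W_i\cap W'_j)$. A path from $(0,0)$ to $(i,j)$ with steps $(1,0)$ and $(0,1)$ defines a flag ending at $U$: replace each vertex $(s,t)$ by the component of $W_s\cap W'_t$ containing $U$. The sign of the path is $(-1)^n$, where $n$ counts the pairs formed by a vertical step and a later horizontal step. The \emph{shuffle product} $(F\bullet F')_U\in\Fl_U$ is the signed sum of these flags.
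\end{definition}

\section{Cones and residues}\label{s:cones}

\subsection{Cones over flags}
Fix a \emph{generic family} of vectors $v_W\in\vec V_W$, $W\in\LL$. By this we mean that their coordinates in rational bases of the spaces $\vec V_W$ are, all together, algebraically independent over $\Q$. We use only the following consequence.
\begin{itemize}
\item[(G)] If a subspace of $V$ is spanned by rational vectors and by some of the $v_X$ with $X\neq W$, and if it contains $v_W$, then it contains $\vec V_W$.
\end{itemize}

\begin{definition}\label{def:cone}
For a flag $F=(W_0,\dots,W_k)$ ending at $W$, and $0\le i\le k$, put
\[
\Gamma_i(F)=\vec V_W+\R_{\ge0}v_{W_i}+\dots+\R_{\ge0}v_{W_{k-1}}\subseteq\vec V_{W_i}.
\]
Given a coorientation $\delta$ of $V_W$, let $\sigma_i(F)=\sigma_i(F,\delta)$ be the cell $V_W+\Gamma_i(F)$, cooriented by the contraction $\delta_i=\iota_{v_{W_i}}\cdots\iota_{v_{W_{k-1}}}\delta$.

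We call $F$ \emph{tight at $i$} if $\dim\Gamma_i(F)=\dim V_{W_i}$. In that case $\delta_i\in o_{W_i}$. For a layer $U\subseteq W_i$ we set
\[
\epsilon_i(F,U)=\begin{cases}1&\text{if $F$ is tight at $i$ and $-v_U\in\Gamma_i(F)$,}\\0&\text{otherwise.}\end{cases}
\]
\end{definition}

The vectors $v_{W_0},\dots,v_{W_{k-1}}$ are independent modulo $\vec V_W$. So $F$ is always tight at $k$, and it is tight at $i<k$ exactly when $b=1$ and $c(W_{l+1})=c(W_l)+1$ for all $l\ge i$. Each facet of $\sigma_i(F)$ is obtained by omitting one vector. Thus $d\sigma_k(F)=0$, and for $i<k$
\begin{equation}\label{eq:dsigma}
d\sigma_i(F)=\sigma_{i+1}(F)+\sum_{i<l<k}(-1)^{l-i}\sigma_i(F\setminus W_l).
\end{equation}

For each layer $W$ choose cycles $z_\alpha\in\Ch_{K_W}(K)$ representing the classes $\alpha\in I_W$ and depending linearly on $\alpha$. The next statement is an explicit form of the additive results of \cite{GM,MP}. The argument is modelled on \cite{ZZ,dLS}.

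\begin{proposition}\label{prop:add}
The map
\[
\Phi\colon\bigoplus_{W\in\LL}\Fl_W\otimes\Th_W\to\Ch(T)/\Ch_{\bigcup\A}(T),\qquad F\otimes\delta\otimes\alpha\mapsto\sigma_0(F,\delta)\times z_\alpha,
\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Consider $B=\bigoplus_F F\otimes\Ch_{W_k}(T)$, where $F=(W_0,\dots,W_k)$ runs over all flags, with differential
\[
F\otimes \xi\mapsto\sum_{0<l\le k}(-1)^l(F\setminus W_l)\otimes \xi+(-1)^kF\otimes d\xi .
\]
Projection to the summand of the flag $(T)$ gives a chain map $\pi\colon B\to\Ch(T)/\Ch_{\bigcup\A}(T)$. As a group $\Ch(T)=\bigoplus_{X\in\LL}\Ch^\circ_X$, where $\Ch_X^\circ$ is spanned by the cells for which $X$ is the smallest layer containing them. Filter $B$ by $\dim X$. The graded piece belonging to $X$ is the tensor product of $\Ch^\circ_X$ with the augmented chain complex of the poset $\{W\in\LL: T\supsetneq W\supseteq X\}$. For $X\ne T$ this poset is a cone, so the piece is acyclic. For $X=T$ the piece is the target of $\pi$. Hence $\pi$ is a quasi-isomorphism.

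Now $\Phi=\pi\Xi$, where
\[
\Xi(F\otimes\delta\otimes\alpha)=\sum_{i=0}^kF_{\le i}\otimes(\sigma_i(F,\delta)\times z_\alpha).
\]
Apply the differential of $B$ and use \eqref{eq:dsigma}. The terms $(-1)^iF_{\le i-1}\otimes\sigma_i$ and $(-1)^iF_{\le i}\otimes\sigma_{i+1}$ cancel in pairs. The remaining ones add up to $\Xi(\partial F\otimes\delta\otimes\alpha)$, so $\Xi$ is a chain map. Filter both sides by the length of flags. On graded pieces $\Xi$ is a sum of the maps $\Th_W\to\Ch_W(T)$, $\delta\otimes\alpha\mapsto\delta\times z_\alpha$, and these are quasi-isomorphisms.
\end{proof}

Put $Q_U=H^*(\Fl_U)\otimes o_U$. We apply the proposition with $a=0$ to the arrangement defining $N_L$, keeping the same vectors.

\begin{corollary}\label{cor:real}
For every subtorus $L$, the map
\[
\Phi_L\colon\bigoplus_{U\in\LL,\ U\supseteq L}\Fl_U\otimes o_U\to\Ch(V)/\Ch_{V\setminus N_L}(V),\qquad F\otimes\delta\mapsto\sigma_0(F,\delta),
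\]
is a quasi-isomorphism. Thus $H^*(N_L)=\bigoplus_{U\supseteq L}Q_U$, and for $L\subseteq W$ the restriction $H^*(N_W)\to H^*(N_L)$ is the inclusion of summands.\qed
\end{corollary}

\subsection{Iterated residues}
Fix a layer $L$ and take a point of $V_L$ as the origin. In this subsection all layers contain $L$. Write $\Ch(V)=\bigoplus_U\Ch^\circ_U$ according to the smallest flat $V_U$ containing a cell. Let $d_U$ be $d$ followed by the projection to $\Ch_U^\circ$. The target of $\Phi_L$ is then $(\Ch_T^\circ,d_T)$.

Define $\mu_U\colon\Ch_U^\circ\to o_U$ as follows. It vanishes on cells of dimension less than $\dim V_U$. On chains of dimension $\dim V_U$ it gives the cooriented multiplicity at the point $-v_U$. To make this meaningful on boundaries of cells, we evaluate at $-v_U+tu_1+t^2u_2+\cdots$ for small $t>0$, where $(u_n)$ is a fixed basis of $\vec V_U$. For $\xi\in\Ch_T^\circ$ set
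\[
\Psi_L(\xi)=\sum_F F\otimes\mu_{W_k}r_F(\xi),\qquad r_F=d_{W_k}\cdots d_{W_2}d_{W_1},
\]
where $F=(W_0,\dots,W_k)$ runs over all flags of layers containing $L$.

\begin{lemma}\label{lem:inverse}
The map $\Psi_L$ is a chain map and $\Psi_L\Phi_L=\mathrm{id}$. If $\tilde\Phi_L$ and $\tilde\sigma_i$ are built from another generic family, then
\begin{equation}\label{eq:wall}
\Psi_L\tilde\Phi_L(F\otimes\delta)=F\otimes\delta+\sum_{i<k}F_{\le i}\otimes\mu_{W_i}\tilde\sigma_i(F,\delta).
\end{equation}
\end{lemma}
\begin{proof}
For $U\subsetneq X$, the identity $d^2=0$ gives on $\Ch_X^\circ$
\[
d_Ud_X=-d_Ud_U-\sum_{U\subsetneq Y\subsetneq X}d_Ud_Y .
\]
Using this $k$ times we obtain
\[
r_Fd_T=(-1)^kd_{W_k}r_F+\sum_{l=1}^k(-1)^l\sum_{W_l\subsetneq Y\subsetneq W_{l-1}}r_{F\cup Y}.
\]
The first term is killed by $\mu_{W_k}$ for reasons of dimension. After applying $\mu_{W_k}$, the double sum is the coefficient of $F$ in $\partial\Psi_L$. So $\Psi_L$ is a chain map.

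By (G), the cones $\tilde\sigma_i(F)$ and $\tilde\sigma_i(F\setminus W_l)$, for $i<l<k$, lie in $\Ch^\circ_{W_i}$. By \eqref{eq:dsigma}, $r_{F'}\tilde\sigma_0(F)$ is therefore $\tilde\sigma_i(F)$ if $F'=F_{\le i}$, and zero for all other flags $F'$. This proves \eqref{eq:wall}. For the original family the sum in \eqref{eq:wall} vanishes, because $-v_{W_i}$ is not in the closed cone $\Gamma_i(F)$ when $i<k$.
\end{proof}

Now let $W,W'$ be transversal and $L\in\pi_0(W\cap W')$. Then
\begin{equation}\label{eq:split}
V/V_L=V/V_W\times V/V_{W'}.
\end{equation}
Let $\sigma$ and $\sigma'$ be cells of $V$ pulled back from the first and the second factor. We write $\sigma\sigma'$ for their intersection, cooriented by the wedge product. This is a cross product. So it satisfies the Leibniz rule and induces the cup product $H^*(N_W)\otimes H^*(N_{W'})\to H^*(N_L)$.

\begin{lemma}\label{lem:shuffle}
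Let $F,F'$ be flags ending at $W,W'$. Write $\sigma_i=\sigma_i(F,\delta)$ and $\sigma'_j=\sigma_j(F',\delta')$, and let $U_{ij}$ be the component of $W_i\cap W'_j$ containing $L$. Then
\[
\Psi_L(\sigma_0\sigma'_0)=\sum_{i,j}(-1)^{j|\sigma_i|}\epsilon_i(F,U_{ij})\,\epsilon_j(F',U_{ij})\;(F_{\le i}\bullet F'_{\le j})_{U_{ij}}\otimes\delta_i\delta'_j .
\]
\end{lemma}
\begin{proof}
Let $k,k'$ be the lengths of $F,F'$. In terms of \eqref{eq:split}, the cone $\sigma_i\sigma_j'$ contains $(v_{W_i},0)$ and $(0,v_{W'_j})$. By (G), every flat containing these two vectors contains $V_{U_{ij}}$. Hence $\sigma_i\sigma'_j$ lies in $\Ch^\circ_{U_{ij}}$, and so do its facets obtained by omitting a vector other than these two. Therefore
\[
d(\sigma_i\sigma'_j)\equiv\sigma_{i+1}\sigma'_j+(-1)^{|\sigma_i|}\sigma_i\sigma'_{j+1}\pmod{\Ch^\circ_{U_{ij}}},
\]
where $\sigma_{k+1}=\sigma'_{k'+1}=0$.

It follows that the only flags with a nonzero residue are those defined by paths from $(0,0)$ to some $(i,j)$, and that this residue is $\pm\sigma_i\sigma_j'$. A vertical step at abscissa $s$ contributes the sign $(-1)^{|\sigma_s|}=(-1)^{|\sigma_i|}(-1)^{i-s}$, and $i-s$ is the number of later horizontal steps. So the total sign is $(-1)^{j|\sigma_i|}$ times the sign of the path.

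It remains to compute $\mu_U(\sigma_i\sigma'_j)$ for $U=U_{ij}$. The cone has full dimension in $V_U$ exactly when $F$ is tight at $i$ and $F'$ is tight at $j$. It contains $-v_U$ exactly when both $\Gamma_i(F)$ and $\Gamma_j(F')$ do. So we need only check that, in the tight case, $-v_U$ is not on the boundary of $\Gamma_i(F)$ in $V_{W_i}$; the argument for $F'$ is symmetric.

We may assume $i<k$. If $j=0$, then $U=W_i$ and $-v_U\notin\Gamma_i(F)$. If $j>0$, then $U$ is none of the $W_l$, by transversality. A facet of $\Gamma_i(F)$ spans a hyperplane of $V_{W_i}$ generated by $V_W$ and some of the $v_{W_l}$. If this hyperplane contained $v_U$, then by (G) it would contain $V_U+V_W=V_{W_i}$, which is absurd.
\end{proof}

\section{Gysin maps}\label{s:gysin}

From now on $a\ge1$. For a subtorus $W$ put
\[
Z_W=M\cap(V\times K_W),\qquad O_W=M\cap(N_W\times K).
\]
The set $Z_W$ is closed in $M$ and $O_W$ is open. Moreover $Z_W\subseteq O_W$: a point of $V_S\times K_W$ with $S\supseteq W$ lies in $S$, hence not in $M$.

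\begin{definition}
The \emph{Gysin map} $\gamma_W$ is the composition
\[
H^*(N_W)\otimes I_W\xrightarrow{\ \times\ }H^*(O_W,O_W\setminus Z_W)\cong H^*(M,M\setminus Z_W)\to H^*(M),
\]
where the isomorphism in the middle is excision.
\end{definition}

If $\beta\in H^*(N_W)$ is represented by a polyhedral chain $\xi$, then $\gamma_W(\beta\otimes\alpha)$ is represented by $\xi\times z_\alpha$. We write $\beta|_L$ for the restriction of $\beta$ to $N_L$.

\begin{lemma}\label{lem:gysin}
Let $\beta\in H^*(N_W)$. If $L\subseteq W$ and $\alpha\in I_L$, then
\begin{equation}\label{eq:rel}
\gamma_W(\beta\otimes\alpha)=\gamma_L(\beta|_L\otimes\alpha).
\end{equation}
Let $\alpha\in I_W$, $\beta'\in H^*(N_{W'})$ and $\alpha'\in I_{W'}$. The product $\gamma_W(\beta\otimes\alpha)\gamma_{W'}(\beta'\otimes\alpha')$ is zero if $W,W'$ are not transversal. Otherwise it equals
\begin{equation}\label{eq:prod}
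(-1)^{|\alpha||\beta'|}\sum_{L\in\pi_0(W\cap W')}\gamma_L\Big(\beta|_L\,\beta'|_L\otimes\frac{\alpha\alpha'}{m(W,W')}\Big).
\end{equation}
\end{lemma}
\begin{proof}
For $\alpha\in I_L$ the cross product $\beta\times\alpha$ defines a class in $H^*(O_W,O_W\setminus Z_L)\cong H^*(M,M\setminus Z_L)$. Both sides of \eqref{eq:rel} are the image of this class.

The product of the two Gysin classes comes from $H^*(M,M\setminus(Z_W\cap Z_{W'}))$. By excision we may compute it on $O_W\cap O_{W'}$. There it is $(-1)^{|\alpha||\beta'|}\beta\beta'\times\alpha\alpha'$, where $\alpha\alpha'$ has support in $K_W\cap K_{W'}$. Now apply Lemma~\ref{lem:cup}, and restrict the summand belonging to $L$ to $O_L$.
\end{proof}

Let $\PP\supseteq\LL$ be a finite set of subtori, closed under taking components of intersections. A \emph{diagram} $X$ on $\PP$ is a family of groups or complexes $X(W)$ with compatible maps $X(W)\to X(L)$, $\beta\mapsto\beta|_L$, for $L\subseteq W$. We set
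\[
X\otimes_\PP I=\Big(\bigoplus_{W\in\PP}X(W)\otimes I_W\Big)\Big/\big\langle\beta\otimes\alpha-\beta|_L\otimes\alpha:\ L\subseteq W,\ \beta\in X(W),\ \alpha\in I_L\big\rangle .
\]
We say that $X$ is \emph{induced} from a family $(X_U)_{U\in\PP}$ if $X(W)=\bigoplus_{U\supseteq W}X_U$ and the maps are the inclusions. In that case
\begin{equation}\label{eq:induced}
X\otimes_\PP I=\bigoplus_{U\in\PP}X_U\otimes I_U .
\end{equation}

\begin{theorem}\label{thm:pres}
The ring $H^*(M)$ has the following presentation.
\begin{itemize}
\item[--] As a group it is generated by the classes $\gamma_W(\beta\otimes\alpha)$, for $W\in\PP$, $\beta\in H^*(N_W)$ and $\alpha\in I_W$.
\item[--] The only relations are bilinearity and \eqref{eq:rel}.
\item[--] The product is the one given in Lemma~\ref{lem:gysin}.
\end{itemize}
In particular the Gysin maps induce an isomorphism $H^*(N_\bullet)\otimes_\PP I\cong H^*(M)$.
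\end{theorem}
\begin{proof}
By Corollary~\ref{cor:real} the diagram $H^*(N_\bullet)$ is induced from the groups $Q_U$, $U\in\LL$. By \eqref{eq:induced},
\[
H^*(N_\bullet)\otimes_\PP I=\bigoplus_{U\in\LL}Q_U\otimes I_U=\bigoplus_{U\in\LL}H^*(\Fl_U)\otimes\Th_U .
\]
On this group the Gysin maps coincide with the map induced by $\Phi$, which is bijective by Proposition~\ref{prop:add}.
\end{proof}

\section{Integral cohomology}\label{s:integral}

Let $F$ end at $W$ and be tight at $i$. For $\theta=\delta\otimes\alpha\in\Th_W$ put $\theta_i=\delta_i\otimes\alpha\in\Th_{W_i}$.

\begin{theorem}\label{thm:product}
Let $a,b\geq1$. Under the isomorphism
\[
H^*(M)\cong\bigoplus_{W\in\LL}H^*(\Fl_W)\otimes\Th_W
\]
given by $\Phi$, the cup product is obtained by applying the following bilinear rule to cycles. If the flags $F,F'$ end at layers that are not transversal, then $(F\otimes\theta)(F'\otimes\theta')=0$. Otherwise this product is
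\[
\sum_{i,j}\ \sum_{U\in\pi_0(W_i\cap W'_j)}(-1)^{j|\theta_i|}\,\epsilon_i(F,U)\,\epsilon_j(F',U)\;(F_{\le i}\bullet F'_{\le j})_U\otimes(\theta_i\theta'_j)_U .
\]
\end{theorem}
\begin{proof}
The summand belonging to $W$ is $\gamma_W(Q_W\otimes I_W)$. So Lemma~\ref{lem:gysin} settles the non-transversal case.

In the transversal case use \eqref{eq:prod}. The class $\beta|_L\,\beta'|_L$ is represented by a combination of the cells $\sigma_0\sigma_0'$. By Lemma~\ref{lem:inverse}, its components in $\bigoplus_UQ_U$ are found by applying $\Psi_L$, and this was done in Lemma~\ref{lem:shuffle}. By \eqref{eq:rel}, the component in $Q_U$ contributes to the summand of $U$. For fixed $i,j$ and $U$ we sum over all $L\subseteq U$, using \eqref{eq:nat}. The result is
\[
(-1)^{|\alpha||\sigma_0'|+j|\sigma_i|}\,\epsilon_i(F,U)\,\epsilon_j(F',U)\;(F_{\le i}\bullet F'_{\le j})_U\otimes\delta_i\delta_j'\otimes(\alpha\alpha')_U .
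\]
Finally $(\theta_i\theta'_j)_U=(-1)^{|\alpha||\sigma_j'|}\delta_i\delta'_j\otimes(\alpha\alpha')_U$. Since $|\sigma'_j|=|\sigma'_0|+j$ and $|\theta_i|=|\sigma_i|+|\alpha|$, we get the stated sign.
\end{proof}

We now specialize to the toric case. Let $F$ have length $k$ and be tight at $i$. For $i\le l<k$ let $\eta_l$ be a character that generates $\Lambda^{W_{l+1}}/\Lambda^{W_l}$ and satisfies $\hat\eta_l(v_{W_l})>0$. Put $\psi_i(F)=\eta_i\eta_{i+1}\cdots\eta_{k-1}$, with $\psi_k(F)=1$. Multiplication by $\psi_i(F)$ is a well-defined map $H^*(W_k)\to H^*(W_i)$.

\begin{theorem}\label{thm:toric}
Let $\A$ be any arrangement of subtori in a complex torus. Then
\[
H^*(M;\Z)\cong\bigoplus_{W\in\LL}H^*(\Fl_W)\otimes H^*(W;\Z),
\]
where $F\otimes\phi$ has degree $2c(W)-k+|\phi|$ for a flag $F$ of length $k$ ending at $W$. The product of classes belonging to non-transversal layers is zero. For transversal layers it is induced by
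\begin{multline}\label{eq:main}
(F\otimes\phi)(F'\otimes\phi')=\sum_{i,j}\ \sum_{U\in\pi_0(W_i\cap W'_j)}(-1)^{j(k-i+|\phi|)}\,\epsilon_i(F,U)\,\epsilon_j(F',U)\\
\cdot(F_{\le i}\bullet F'_{\le j})_U\otimes\big(\psi_i(F)\,\phi\;\psi_j(F')\,\phi'\big)\big|_U .
\end{multline}
\end{theorem}
\begin{proof}
Identify $\phi\in H^*(W)$ with $\Theta_W\phi\in\Th_W$. We have $\Theta_{W_{l+1}}=\hat\eta_l\eta_l\Theta_{W_l}$ for $i\le l<k$. Contraction with $v_{W_l}$ takes this class to $\Theta_{W_l}\eta_l$. Hence $(\Theta_W\phi)_i=\Theta_{W_i}\psi_i(F)\phi$, and we apply Theorem~\ref{thm:product}.
\end{proof}

The terms of \eqref{eq:main} in which neither flag is truncated form the shuffle product. Up to sign conventions, this is the product of the graded ring in \cite{MP}. The other terms are the corrections.

\begin{corollary}
The ring $H^*(M)$ depends only on $G$, on the poset $\LL$ and on the sublattices $\Lambda^W\subseteq\Lambda$. If $b\ge2$, or if no layer has codimension one in another, then there are no corrections and the decomposition does not depend on the generic family.
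\end{corollary}
\begin{proof}
The formula of Theorem~\ref{thm:product} involves only the data listed. Under either hypothesis, a flag of length $k$ is tight only at $k$. Independence of the generic family then follows from \eqref{eq:wall}.
\end{proof}

\begin{example}\label{ex:run2}
In Example~\ref{ex:run} choose $\hat\chi_1(v_T)$, $\hat\chi_2(v_T)$ and $\hat\chi_1(v_S)$ positive. Let $\omega_S=(T,S)\otimes1$ and $\omega_n=(T,H_n)\otimes1$, of degrees $3$ and $1$. On $S$ we have $\chi_2=-\chi_1$. So $\epsilon_0((T,H_n),S)$ is $0$ for $n=1$ and $1$ for $n=2$. Formula \eqref{eq:main} gives
\[
\omega_S\omega_1=(T,S,p)-(T,H_1,p),\qquad \omega_S\omega_2=(T,S,p)-(T,H_2,p)+(T,S)\otimes\chi_2 .
\]
The flags $(T,H_1,p)$ and $(T,H_2,p)$ are both homologous to $(T,Y,p)$. Hence $\omega_S(\omega_1-\omega_2)=\omega_S\chi_1\neq0$, whereas the shuffle product alone would give $0$.
\end{example}

\begin{example}\label{ex:graded}
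The corrections cannot be removed by a change of basis, even over $\Q$. Take the kernels of $\chi_1$, $\chi_2$ and $\chi_0=\chi_1+\chi_2$ in $(\C^*)^2$. Let $\omega_0,\omega_1,\omega_2$ be their logarithmic classes and put $\rho=\omega_0\omega_1-\omega_0\omega_2+\omega_1\omega_2$. The kernel of $\bigwedge^2H^1\to H^2$ is spanned by the $\omega_n\chi_n$ and $\rho-\omega_0\chi_1$ (see \cite{CDDMP}). It contains five pairwise non-proportional decomposable bivectors, namely the three $\omega_n\chi_n$ and
\[
(\omega_1-\omega_0)(\omega_2-\omega_1+\chi_1),\qquad(\omega_2-\omega_0)(\omega_1-\omega_2+\chi_2).
\]
In the graded ring the kernel consists of the bivectors $t\rho+\sum t_n\omega_n\chi_n$. The square of such a bivector vanishes only if $t_mt_n=0$ for $m\ne n$ and $t\sum t_n\chi_n=0$. So there are only four decomposable ones up to scalars, and the two rings are not isomorphic.
\end{example}

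\begin{example}\label{ex:poset}
Let $\Lambda=\Z^3\oplus\Z^3$. For $n\in\Z$ let $B_n$ be the companion matrix of $t^3+nt^2-(n+1)t+1$. Both $B_n$ and $B_n-1$ are invertible over $\Z$. Consider the four subgroups $S_1,\dots,S_4$ of $(\C^*)^6$ whose lattices $\Lambda^{S_i}$ are the two summands, the diagonal, and the graph of $B_n$. Any two of them meet only in the identity. So the poset $\LL$ and the dimensions of the layers do not depend on $n$.

Let $\bar H$ be the quotient of $H^*(M;\Q)$, as a module, by the subalgebra generated by $H^1=\Lambda\otimes\Q$. In degrees $5$ and $6$ it equals $\bigoplus_iH^{*-5}(S_i;\Q)$. Thus multiplication by $\chi\in H^1$ has a kernel on $\bar H^5$ exactly when $\chi$ lies in one of the four spaces $\Lambda^{S_i}\otimes\Q$. The ring therefore determines these spaces up to a linear automorphism and reordering. An ordered quadruple determines $B_n$ up to conjugacy, hence it determines $n$. So a single poset carries infinitely many rational cohomology rings.
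\end{example}

\begin{remark}\label{rem:other}
For $a=0$, that is, for subspace arrangements, Lemma~\ref{lem:shuffle} still gives the products for transversal layers. The other products can be reduced to these.

Suppose $W,W'$ are not transversal. Pick a nonzero rational linear form $\lambda$ on $V$ that is constant on both, with $\lambda(W)\ge\lambda(W')$. Changing the signs of some vectors gives generic families $v^\pm$ with $\pm\lambda(v^\pm_X)\ge0$ for all $X$. Inside $M$, the cones built from $v^+$ over flags ending at $W$ lie in $\{\lambda>\lambda(W)\}$. Those built from $v^-$ over flags ending at $W'$ lie in $\{\lambda<\lambda(W')\}$. So the corresponding classes have product zero (compare \cite{dLS}). By \eqref{eq:wall} they differ from the original classes by explicit terms belonging to layers of smaller codimension. This determines the ring by induction on $c(W)+c(W')$.

Every non-compact connected abelian Lie group $G$ is thus covered. For compact $G$ even the additive decomposition fails, as a point in a circle shows.
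\end{remark}

\section{An Orlik--Solomon type algebra}\label{s:OS}

In the rest of the paper $G=\C^*$. Choose hypertori $H_i=\chi_i^{-1}(\zeta_i)$, indexed by a finite ordered set $E$ and with $\chi_i$ primitive, such that every member of $\A$ is an intersection of some of them. For instance, take a basis of each $\Lambda^S$. Let $\PP$ be the poset of layers of $\HH=\{H_i\}_{i\in E}$. We write
\[
H_A=\bigcap_{i\in A}H_i,\qquad E_W=\{i\in E:H_i\supseteq W\},
\]
and we let $\chi_A$ be the ordered product of the $\chi_i$, $i\in A$, in $\bigwedge\Lambda$.

Let $U\in\PP$, let $A\subseteq E$ be independent modulo $\Lambda^U$, and let $W\in\pi_0(U\cap H_A)$. We call $(U,W,A)$ an \emph{admissible triple}. The number $m_U(A)$ of components of $U\cap H_A$ is the index in $\Lambda^W/\Lambda^U$ of the lattice spanned by the $\chi_i$, $i\in A$. So $\chi_A/m_U(A)$ generates $\det(\Lambda^W/\Lambda^U)$.

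\begin{definition}\label{def:D}
Let $D=D(\A)$ be the graded right $H^*(T)$-module with one generator $e^U_{W,A}$ of degree $2c(U)+|A|$ for each admissible triple, and with the following relations.
\begin{itemize}
\item[(R1)] $e^U_{W,A}=0$ if $U\subseteq\bigcup\A$.
\item[(R2)] $e^U_{W,A}\,\chi=0$ if $\chi\in\Lambda^W$.
\item[(R3)] Let $X\subseteq E\setminus E_U$ have rank $|X|-1$ modulo $\Lambda^U$, and let $L\in\pi_0(U\cap H_X)$. Write the linear dependency in $X$ as $\sum_{i\in X}n_i\chi_i\in\Lambda^U$, and put $C^\pm=\{i:\pm n_i>0\}$. Then
\[
\sum_{\emptyset\ne J\subseteq C^+}(-1)^{|J|}e^U_{W_J,X\setminus J}\,\psi_J=\sum_{\emptyset\ne J\subseteq C^-}(-1)^{|J|}e^U_{W_J,X\setminus J}\,\psi_J .
\]
Here $W_J$ is the component of $U\cap H_{X\setminus J}$ containing $L$. Having fixed a generator $\nu$ of $\det(\Lambda^L/\Lambda^U)$, we take for $\psi_J$ any element of $\bigwedge^{|J|-1}\Lambda^L$ such that $\chi_{X\setminus J}\psi_J=m_U(X\setminus J)\,\nu$ in $\bigwedge(\Lambda^L/\Lambda^U)$.
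\end{itemize}
\end{definition}

By (R2) the choice of $\psi_J$ does not matter. One may think of $e^U_{W,A}$ as the form $\omega_{W,A}$ of \cite{CDDMP} placed on the subtorus $U$, and of the differential below as a residue.

\begin{theorem}\label{thm:OS}
The module $D$ is free of finite rank over $\Z$. It is a commutative differential graded $H^*(T)$-algebra for the following operations.
\begin{itemize}
\item[--] The product $e^U_{W,A}e^{U'}_{W',A'}$ is zero if $W,W'$ are not transversal. Otherwise
\begin{equation}\label{eq:Dprod}
e^U_{W,A}\,e^{U'}_{W',A'}=(-1)^{\ell(A,A')}\sum_{L\in\pi_0(W\cap W')}e^{U_L}_{L,A\cup A'},
\end{equation}
where $U_L$ is the component of $U\cap U'$ containing $L$.
\item[--] For $A=\{i_1<\dots<i_r\}$,
\begin{equation}\label{eq:Ddiff}
d\,e^U_{W,A}=\sum_{s=1}^r(-1)^{s-1}e^{U_s}_{W,A\setminus\{i_s\}},
\end{equation}
where $U_s$ is the component of $U\cap H_{i_s}$ containing $W$.
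\end{itemize}
There is an isomorphism of $H^*(T)$-algebras $H^*(D)\cong H^*(M;\Z)$.
\end{theorem}

We prove the theorem by realizing $D$ with polyhedral chains. For $W\in\PP$, the hyperplanes $V_{H_i}$, $i\in E_W$, cut $V$ into faces, and $V\setminus N_W$ is a union of faces. Let $\RR(W)$ be the subcomplex of $\Ch(V)/\Ch_{V\setminus N_W}(V)$ spanned by the faces. It is a cellular chain complex, so its inclusion is a quasi-isomorphism. Subdivision makes $\RR$ a diagram on $\PP$.

For transversal $W,W'$ and $L\in\pi_0(W\cap W')$, intersection of faces gives a chain map $\RR(W)\otimes\RR(W')\to\RR(L)$. So the rule of Lemma~\ref{lem:gysin} makes sense on $\RR\otimes_\PP I$. It respects the defining relations: use \eqref{eq:nat} if the smaller subtorus is transversal to $W'$, and $\alpha\alpha'=0$ if it is not. It is associative and graded commutative, because intersection of faces and the relative cup product in $K$ are. Thus $\RR\otimes_\PP I$ is a commutative differential graded $H^*(T)$-algebra.

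Let $h_i$ be the characteristic function of the half-space $\{\hat\chi_i>\log|\zeta_i|\}$, and let $h_A=\prod_{i\in A}h_i$. We need the following fact \cite{VG,DB}. For a central real arrangement given by an ordered list of nonzero linear forms, the monomials $h_A$ with $A$ an nbc set are a $\Z$-basis of the group of integer-valued functions on the chambers. Recall that an \emph{nbc set} contains no set of the form $C\setminus\{\min C\}$ with $C$ a circuit.

\begin{lemma}\label{lem:D}
As a diagram of graded groups, $\RR$ is induced from free abelian groups of finite rank. The assignment
\[
e^U_{W,A}\mapsto h_A\,\Theta_U\frac{\chi_A}{m_U(A)}\in\RR(W)\otimes I_W
\]
defines an isomorphism $D\to\RR\otimes_\PP I$. Under it the product and the differential are given by the formulas of Theorem~\ref{thm:OS}.
\end{lemma}
\begin{proof}
The faces that span $V_U$ are the chambers of the arrangement in $V_U$ indexed by $E_W\setminus E_U$. They vanish in $\RR(W)$ exactly when $U\subseteq\bigcup\A$. Fix a coorientation $\delta_U$ of each $V_U$. Then $\RR(W)$ has a basis formed by the chains $h_A\delta_U$, where $W\subseteq U\not\subseteq\bigcup\A$ and $A$ is an nbc set of $E_W\setminus E_U$ modulo $\Lambda^U$.

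Let $Y$ be the component of $U\cap H_A$ containing $W$. The closure of $A$ in $E_W\setminus E_U$ is $E_Y\setminus E_U$. So $A$ is nbc in $E_W\setminus E_U$ if and only if it is nbc in $E_Y\setminus E_U$. In this case we call $(U,Y,A)$ an nbc triple. It follows that $\RR$ is induced from the free groups on the nbc triples with a given $Y$ and with $U\not\subseteq\bigcup\A$. By \eqref{eq:induced}, $\RR\otimes_\PP I$ is the direct sum over these triples of copies of $H^*(Y)$, generated by the images of the $e^U_{Y,A}$.

The images of the generators clearly satisfy (R1) and (R2). In the situation of (R3), take the origin in $V_L$. Then $\sum n_i\hat\chi_i=0$ on $V_U$. So no point of $V_U$ has all $\hat\chi_i$ positive on $C^+$ and negative on $C^-$, or conversely. Hence on the chambers of $V_U$
\[
h_{X\setminus C^+}\prod_{i\in C^+}(h_i-1)=0=h_{X\setminus C^-}\prod_{i\in C^-}(h_i-1).
\]
Expand both products, cancel the common term $h_X$ and multiply by $\Theta_U\nu$. The term $h_{X\setminus J}\Theta_U\nu$ is the image of $e^U_{W_J,X\setminus J}\psi_J$, so (R3) holds.

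The map is therefore well defined and surjective. By (R1) and (R2), it is injective as soon as the nbc triples generate $D$. Suppose that $(U,W,A)$ is admissible and that $A$ contains $C\setminus\{\min C\}$ for a circuit $C$ of $E_W\setminus E_U$. Apply (R3) with $X=A\cup\{\min C\}$ and $L=W$. The term $J=\{\min C\}$ is $\pm e^U_{W,A}$. In every other term the set $X\setminus J$ either has fewer elements than $A$, or arises from $A$ by replacing one element with a smaller one. We conclude by induction.

Finally, the image of $e^U_{W,A}$ is a cone tensored with a generator of $\det\Lambda^W\subseteq I_W$. By Lemma~\ref{lem:cup}, the two sides of \eqref{eq:Dprod} involve the same cones and, up to sign, the same generators. The same is true for \eqref{eq:Ddiff}. So we need only compare signs. For the product, $\Theta_U\chi_A\Theta_{U'}\chi_{A'}$ is a positive multiple of $(-1)^{\ell(A,A')}\Theta_{U_L}\chi_{A\cup A'}$. For the differential, the facet belonging to $i_s$ comes with $\hat\chi_{i_s}\Theta_U\chi_A$, which is a positive multiple of $(-1)^{s-1}\Theta_{U_s}\chi_{A\setminus\{i_s\}}$.
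\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OS}]
By Lemma~\ref{lem:D} only the last assertion remains. The natural map
\begin{equation}\label{eq:kunneth}
H^*(N_\bullet)\otimes_\PP I=H^*(\RR)\otimes_\PP I\longrightarrow H^*(\RR\otimes_\PP I)=H^*(D)
\end{equation}
is multiplicative. By Theorem~\ref{thm:pres} it suffices to show that it is bijective.

For $U\in\LL$ the complex $\Fl_U\otimes o_U$ is bounded and free. So the restriction of $\Phi_U$ to it lifts, up to homotopy, to a chain map into $\RR(U)$. Let $\RR'$ be the diagram induced from the complexes $\Fl_U\otimes o_U$. The lifts define a map $\RR'\to\RR$, which is a quasi-isomorphism at every $W$ by Corollary~\ref{cor:real}.

Diagrams induced from free groups are projective in the category of diagrams. Hence $\RR'\to\RR$ is a quasi-isomorphism of bounded complexes of projectives, and so a homotopy equivalence. We may therefore replace $\RR$ by $\RR'$ in \eqref{eq:kunneth}. For $\RR'$ the map is bijective by \eqref{eq:induced}, since the groups $I_U$ are free.
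\end{proof}

\begin{remark}
If $\A=\HH$, only the generators with $U=T$ survive and $d=0$. Then $D$ is a presentation of $H^*(M;\Z)$ as in \cite{CDDMP,BPP}. For example, let $\chi_1,\chi_2$ be a basis of $\Lambda$, let $\chi_0=\chi_1+3\chi_2$, and let $p$ be the identity. Relation (R3) reads
\[
e^T_{p,\{0,1\}}-e^T_{p,\{0,2\}}+e^T_{p,\{1,2\}}=-e^T_{H_0,\{0\}}\chi_2,
\]
as in the last example of \cite{CDDMP}. At the other extreme, let $\HH$ consist of the hypertori $\{x_i=1\}$. Then the quotient of $D$ by the ideal generated by $\Lambda$ is the algebra used in \cite{BBP} for moment-angle complexes.
\end{remark}

\begin{example}
In Example~\ref{ex:run} add $H_3=\{x=1\}$ and $H_4=\{z=1\}$. The class $\omega_S$ is represented by $e^{H_4}_{S,\{3\}}$. Relation (R3) for $U=H_4$ and $\chi_3=\chi_1+\chi_2$ is
\[
e^{H_4}_{p,\{1,2\}}-e^{H_4}_{p,\{1,3\}}+e^{H_4}_{p,\{2,3\}}=e^{H_4}_{S,\{3\}}\chi_1 .
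\]
Its first term is the coboundary $d\,e^T_{p,\{1,2,4\}}$. We find again $\omega_S(\omega_1-\omega_2)=\omega_S\chi_1$, in agreement with Example~\ref{ex:run2}.
\end{example}

\section{Rational homotopy type}\label{s:rational}

Let $A_{PL}$ be Sullivan's functor of rational polynomial forms. We use two published results. Dupont \cite{Du} proved that if $X$ is the complement of an arrangement of hypertori, then $H^n(X;\Q)$ is pure of weight $2n$ for all $n$. Cirici and Horel \cite[\S8]{CH} proved that, on the category of complex varieties with this property, $A_{PL}$ and $H^*(-;\Q)$ are connected by a zigzag of natural quasi-isomorphisms of lax symmetric monoidal functors. Using diagonal maps, this is a zigzag of functors with values in commutative differential graded algebras.

\begin{theorem}\label{thm:model}
The commutative differential graded algebras $D\otimes\Q$ and $A_{PL}(M)$ are connected by a zigzag of quasi-isomorphisms.
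\end{theorem}
\begin{proof}
We take rational coefficients throughout. For $J\subseteq E$ let $\HH_J=\{H_i\}_{i\in J}$, $M_J=M(\HH_J)$ and $D_J=D(\HH_J)$, always with the same auxiliary arrangement $\HH$. Let $D^U$ be the module spanned by the generators with upper index $U$, before (R1) is imposed. Then
\[
D=\bigoplus_{U\not\subseteq\bigcup\A}D^U,\qquad D_J=\bigoplus_{U:\ E_U\cap J=\emptyset}D^U .
\]
For $J\subseteq J'$ the projection $D_J\to D_{J'}$ is a map of differential graded algebras. It induces the restriction $H^*(M_J)\to H^*(M_{J'})$, because the Gysin maps and \eqref{eq:kunneth} commute with enlarging the arrangement.

The grading of $D_J$ by $c(U)$ corresponds under \eqref{eq:kunneth} to the grading of $H^*(N_\bullet)$. For $\HH_J$ each $N_W$ is a disjoint union of convex chambers. So $H^*(D_J)$ is concentrated in $c(U)=0$, where it is the subalgebra $\ker(d|_{D^T})$ of $D_J$. We obtain quasi-isomorphisms of algebras
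\begin{equation}\label{eq:local}
H^*(M_J)\longrightarrow D_J,
\end{equation}
natural in $J$.

Let $\mathcal J$ be the set of all $J$ with $M_J\subseteq M$. Each member of $\A$ is an intersection of hypertori of $\HH$. So for $t\in M$ the set $\{i:t\notin H_i\}$ belongs to $\mathcal J$, and the $M_J$ with $J\in\mathcal J$ cover $M$. For the same reason, $E\setminus E_U\in\mathcal J$ whenever $U\not\subseteq\bigcup\A$.

To a nonempty $\tau\subseteq\mathcal J$ attach the union $J(\tau)$ of its members, so that $M_{J(\tau)}=\bigcap_{J\in\tau}M_J$. Given a diagram $B_{J(\tau)}$ of commutative differential graded algebras, let $\Tot B$ be its Thom--Whitney totalization \cite{NA}. This is a commutative differential graded algebra, naturally quasi-isomorphic as a complex to the \v Cech complex of the diagram. In particular $\Tot$ preserves quasi-isomorphisms. Consider
\[
A_{PL}(M)\to\Tot A_{PL}(M_\bullet)\simeq\Tot H^*(M_\bullet)\to\Tot D_\bullet\leftarrow D .
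\]
The first arrow is a quasi-isomorphism by Mayer--Vietoris. The equivalence that follows comes from the results of Dupont and of Cirici and Horel. The next arrow is a quasi-isomorphism by \eqref{eq:local}.

For the last arrow, it suffices to show that the \v Cech complex of $D_\bullet$, augmented by $D$, is exact for the \v Cech differential. It splits as a sum over $U$. The summand of $U$ is $D^U$ tensored with the cochains of the full simplex on $\{J\in\mathcal J:J\cap E_U=\emptyset\}$. This simplex is nonempty exactly when $U\not\subseteq\bigcup\A$, that is, exactly when $D^U$ occurs in $D$. The claim follows.
\end{proof}

\begin{remark}\label{rem:matei}
Theorem~\ref{thm:model} has no integral analogue. Let $p$ be an odd prime, and remove from $(\C^*)^3$ the loci $x^p=y^p$, $y^p=z^p$ and $x^p=z^p$. Matei \cite{Ma} showed that this complement has nontrivial triple Massey products over $\mathbb F_p$. With $\HH=\A$ the differential of $D$ is zero. Hence $D$ is not quasi-isomorphic to the singular cochain algebra $C^*(M;\Z)$, although the two have the same cohomology ring by Theorem~\ref{thm:OS}.
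\end{remark}

\end{document}
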